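\documentclass{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\on}{\operatorname}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}

\begin{document}

\title{Frobenius splitting and split $F$-regularity of regular local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We answer a question of Datta and Murayama in the negative by constructing, in every characteristic $p>0$, a regular local ring which is Frobenius split but not split $F$-regular. The ring is excellent and Henselian of dimension two, and it consists of the power series that satisfy a growth condition with respect to a suitable $p$-basis. The same construction gives an excellent regular local ring which has a non-zero $p^{-1}$-linear map but is not Frobenius split. We conclude that examples of either kind exist in dimension $n$ and with residue field $k$ exactly when $n\geq 2$ and $[k:k^p]$ is infinite.
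\end{abstract}

\maketitle

\section{Introduction}

All rings in this paper are commutative and contain the field $\Fp$, where $p$ is a fixed prime.

An additive map $\psi\colon R\to R$ is called {\em $p^{-e}$-linear} if $\psi(c^{p^e}r)=c\,\psi(r)$ for all $c,r\in R$. A Noetherian domain $R$ is {\em Frobenius split} if some $p^{-1}$-linear map sends $1$ to $1$, and it is {\em split $F$-regular} if every non-zero element is sent to $1$ by some $p^{-e}$-linear map with $e\geq 1$. If $R$ is $F$-finite, that is, finite over $R^p$, the second condition is the strong $F$-regularity of Hochster and Huneke, and one of the starting points of their theory is the following fact: {\em an $F$-finite regular ring is split $F$-regular} \cite{HH89}.

The situation is less clear without $F$-finiteness. Datta and Smith showed that a discrete valuation ring need not have any non-zero $p^{-e}$-linear map \cite{DS16,DS18}, and Datta and Murayama found excellent Henselian examples of this behavior \cite{DM23}. In the opposite direction, regular rings essentially of finite type over a complete local ring are split $F$-regular \cite{DM20}. Each of these regular rings has either no non-zero $p^{-e}$-linear map at all, or enough of them to split every non-zero element. Among the open questions of \cite{DM20} one finds the following: {\em if a regular local ring is Frobenius split, is it split $F$-regular?} We show that the answer is no, even for excellent Henselian rings.

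In Section \ref{section: maps}, we recall how $p^{-e}$-linear maps are written in terms of a $p$-basis. We use this to treat the two cases in which the answer is positive, namely when the dimension is at most one and when the residue field is $F$-finite (Theorem \ref{th: positive}).

In Section \ref{section: ring}, we fix an arbitrary field $k$ with $[k:k^p]=\infty$ and an integer $d\geq 2$. We choose a $p$-basis of $k(x,y)$ that includes an infinite sequence $f_1,f_2,\ldots$ of forms of degree $d$, and we define a subring $R\subset k[[x,y]]$ by a growth condition on the expansion of a series in this basis. We prove that
\begin{enumerate}
	\item $R$ is a Henselian regular local ring with completion $k[[x,y]]$ (Theorem \ref{th: regular}),
	\item $R$ has a non-zero $p^{-1}$-linear map, which is a splitting if $d=2$ (Proposition \ref{prop: phi}), and
	\item $R$ is excellent (Theorem \ref{th: excellent}).
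\end{enumerate}

In Section \ref{section: bound}, we bound all the $p^{-e}$-linear maps of $R$ at once: {\em every such map $\psi$ satisfies
$$p^e\ord\psi(r)\geq \ord r+(d-2)(p^e-1)$$
for all $r\in R$} (Theorem \ref{th: bound}). Roughly speaking, the growth condition forces the initial part of $\psi$ to have a pole along the curve $f_N=0$ when it is written in the first $N$ stages of the $p$-basis, for every large $N$, and the inequality follows by comparing degrees.

Two values of $d$ deserve special mention. For $d=2$ the ring $R$ is Frobenius split, but no element of its maximal ideal can be sent to $1$. For $d=3$ it has non-zero $p^{-1}$-linear maps, but none of them is surjective. Together with Section \ref{section: maps}, this settles the question for each dimension and each residue field: {\em every Frobenius split regular local ring of dimension $n$ with residue field $k$ is split $F$-regular if and only if $n\leq 1$ or $[k:k^p]<\infty$} (Theorem \ref{th: main}).

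\subsection{Notation and conventions}
The letter $q$ always stands for $p^e$, with $e\geq 1$. A $p$-basis of a domain $T$ means a $p$-basis over $T^p$, and a {\em $p$-monomial} is a monomial whose exponents are all less than $p$.

The definition of $p^{-e}$-linearity applies as well to maps $T\to T'$, where $T'$ is a domain containing $T$. Such a map extends uniquely to the fraction fields. If $\psi\colon T\to T$ is $p^{-e}$-linear and $I$ is a finitely generated ideal, then $\psi((I^{[q]})^n)\subset I^n$, where $I^{[q]}$ is the ideal generated by the $q$-th powers of elements of $I$. Thus $\psi$ is $I$-adically continuous, and it extends to a $p^{-e}$-linear map of the completion. We use the same letter for all these extensions.

A {\em form} is a homogeneous element of $k[x,y]$. For $r\in k[[x,y]]$, we write $r_j$ for the homogeneous component of degree $j$ and $\ord r$ for the least $j$ such that $r_j\neq 0$, with $\ord 0=\infty$. If $r\neq 0$, the component $r_{\ord r}$ is the {\em initial form} of $r$.

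\section{$p^{-e}$-linear maps and $p$-bases}\label{section: maps}

This section collects the formulas for $p^{-e}$-linear maps that are needed later, and then applies them to the cases where the question has a positive answer. The terminology is that of \cite{DS16,DM20}.

\begin{definition}
	A Noetherian domain $R$ is \textit{$F$-solid} if there is a non-zero $p^{-e}$-linear map $R\to R$ for some $e\geq 1$.
\end{definition}

Frobenius split domains and split $F$-regular domains are clearly $F$-solid.

Let $T$ be a domain with a finite $p$-basis $\bu=(u_1,\ldots,u_s)$. The monomials $\bu^\alpha$ with $0\leq\alpha_i<q$ form a basis of $T$ over $T^q$, and all sums over $\alpha$ will have this range. We set $\alpha^*:=(q-1-\alpha_1,\ldots,q-1-\alpha_s)$ and denote by $\Tr_\bu\colon T\to T$ the $p^{-e}$-linear map $\sum_\alpha c_\alpha^q\bu^\alpha\mapsto c_{(q-1,\ldots,q-1)}$. Since $\Tr_\bu(\bu^{\alpha^*}\bu^\beta)$ is $1$ for $\alpha=\beta$ and $0$ otherwise, we have
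\begin{align}\label{eq: expansion}
	r=\sum_\alpha \Tr_\bu(\bu^{\alpha^*}r)^q\,\bu^\alpha\qquad\text{for all } r\in T.
\end{align}
To a $p^{-e}$-linear map $\psi\colon T\to T'$ we attach the element
\begin{align*}
	G_\bu(\psi):=\sum_\alpha\psi(\bu^\alpha)^q\,\bu^{\alpha^*}\in T'.
\end{align*}
If $T'=T$, then applying $\psi$ to (\ref{eq: expansion}) gives
\begin{align}\label{eq: representation}
	\psi(r)=\Tr_\bu(G_\bu(\psi)\,r)\qquad\text{for all } r\in T,
\end{align}
and (\ref{eq: expansion}) shows that no other element of $T$ has this property.

The next lemma is the standard identification of $p^{-e}$-linear maps with sections of the $(1-q)$-th power of the canonical sheaf.

\begin{lemma}\label{lem: change of basis}
	Let $F=\Fp(\bu)=\Fp(\bv)$, where $\bu$ and $\bv$ are two finite transcendence bases, and let $J=\det(\partial u_i/\partial v_j)$. If $F\subset F'$ is a field extension and $\psi\colon F\to F'$ is $p^{-e}$-linear, then $G_\bu(\psi)=J^{q-1}G_\bv(\psi)$.
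\end{lemma}

\begin{proof}
	We can write $\psi$ as a finite sum $\sum c_j\psi_j$ with $c_j\in F'$ and $\psi_j\colon F\to F$. Then $G_\bu(\psi)=\sum c_j^qG_\bu(\psi_j)$, and similarly for $\bv$, so we may assume that $F'=F$. The $e$-th iterate of the Cartier operator on forms of top degree sends $h\,du_1\wedge\cdots\wedge du_s$ to $\Tr_\bu(h)\,du_1\wedge\cdots\wedge du_s$, and this operator is independent of the coordinates \cite[\S 1.3]{BK05}. Hence $J\Tr_\bu(h)=\Tr_\bv(Jh)$, that is, $\Tr_\bu(h)=\Tr_\bv(J^{1-q}h)$. The lemma now follows from the uniqueness in (\ref{eq: representation}).
\end{proof}

\begin{theorem}\label{th: positive}
	Let $R$ be an $F$-solid regular local ring with residue field $k$. If $\dim R\leq 1$ or $[k:k^p]<\infty$, then $R$ is split $F$-regular. In the second case $R$ is $F$-finite.
\end{theorem}

\begin{proof}
	Let $\psi\colon R\to R$ be a non-zero $p^{-e}$-linear map.

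	Assume first that $[k:k^p]<\infty$. Let $\bu$ consist of a regular system of parameters of $R$ together with lifts to $R$ of a $p$-basis of $k$. By Cohen's structure theorem, $\bu$ is a $p$-basis of the completion $\widehat R$. The element $G:=G_\bu(\psi)$ lies in $R$ by its definition, and it is non-zero by (\ref{eq: representation}). For $r\in R$ we have
	$$G\Tr_\bu(r)=\Tr_\bu(G^qr)=\psi(G^{q-1}r)\in R\cap G\widehat R=GR,$$
	so $\Tr_\bu(R)\subset R$. By (\ref{eq: expansion}), the monomials $\bu^\alpha$ generate $R$ over $R^q$. Thus $R$ is $F$-finite, and it is split $F$-regular by \cite{HH89}.

	Fields are split $F$-regular, so it remains to consider a discrete valuation ring $R$, with uniformizer $\pi$. For $j\in\mathbb Z$ write $\psi(\pi^jR)=\pi^{\mu(j)}R$. The function $\mu$ is non-decreasing and $\mu(j+q)=\mu(j)+1$. If $j_0$ is the least integer with $\mu(j_0)\geq 0$, then $\mu(j_0+q-1)\leq 0$. So the map $\theta(r):=\psi(\pi^{j_0}r)$ satisfies $\theta(R)=\theta(\pi^{q-1}R)=R$. By induction $\theta^m(\pi^{q^m-1}R)=R$ for all $m$. Given $c\neq 0$, we get $\theta^m(cr)=1$ for some $m$ and some $r\in R$, and the map $\theta^m(r\,\cdot)$ sends $c$ to $1$.
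\end{proof}

\begin{remark}
	Theorem \ref{th: positive} is close to known results, and we include it to show that the hypotheses of our construction cannot be relaxed. Datta and Smith \cite{DS18} proved that an $F$-solid domain is $F$-finite if its fraction field is, and $F$-solid Dedekind domains are studied in \cite{DM20}.
\end{remark}

\section{A ring of power series with a growth condition}\label{section: ring}

In this section $k$ is a field with $[k:k^p]=\infty$ and $d\geq 2$ is an integer. We set
$$S:=k[x,y],\qquad E:=k(x,y),\qquad A:=k[[x,y]].$$
In Section \ref{subsection: forms}, we introduce a special $p$-basis of $E$. The ring $R$ is defined in Section \ref{subsection: ring}, and a non-zero $p^{-1}$-linear map on it is constructed in Section \ref{subsection: phi}. This map is used in Section \ref{subsection: excellence} to prove that $R$ is excellent.

\subsection{A $p$-basis of $k(x,y)$}\label{subsection: forms}

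We choose a $p$-basis of $k$ and write it as a disjoint union $\{a_1,a_2,\ldots\}\cup\{t_1,t_2,\ldots\}\cup\Lambda$. Its elements are algebraically independent over $\Fp$. We define forms of degree $d$ by
\begin{align}\label{eq: forms}
	f_0:=y(x+y)^{d-1},\qquad f_i:=a_if_{i-1}+t_i^{\,i^2}x^d\quad\text{for } i\geq 1.
\end{align}
Let $V:=\{f_i,t_i: i\geq 1\}$ and $\B:=\{x,y\}\cup V\cup\Lambda$. For $N\geq 0$, let
$$\bu_N:=(x,y,t_1,\ldots,t_N,f_1,\ldots,f_N),\qquad \bv_N:=(x,y,t_1,\ldots,t_N,a_1,\ldots,a_N).$$

\begin{lemma}\label{lem: forms}
	With the above notation, the following statements hold.
	\begin{enumerate}[(i)]
		\item The forms $x,f_0,f_1,f_2,\ldots$ are pairwise coprime in $S$.
		\item $\bu_N$ and $\bv_N$ generate the same field $E_N$ over $\Fp$, and $\det(\partial\bu_N/\partial\bv_N)=f_0\cdots f_{N-1}$.
		\item $\B$ is a $p$-basis of $E$.
	\end{enumerate}
\end{lemma}

\begin{proof}
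	We have $f_i=a_1\cdots a_i\,(f_0+\gamma_ix^d)$, where the constants $\gamma_i=\sum_{j=1}^i t_j^{\,j^2}/(a_1\cdots a_j)$ are pairwise distinct. Since $f_0$ and $x$ are coprime, this gives (i). The equation (\ref{eq: forms}) can be solved for $a_i$, and the Jacobian matrix is triangular with $\partial f_i/\partial a_i=f_{i-1}$. This gives (ii). By (ii), the differentials of the elements of $\B$ form a basis of $\Omega_{E/\Fp}$, which is equivalent to (iii) \cite[Theorem 26.5]{Mat86}.
\end{proof}

For a subfield $L\subset k$ we set $Q_L:=L[x,y,V]\subset S$. For $m\geq 0$, we let $Q_L^{m}$ denote the $L[x,y]$-submodule of $Q_L$ generated by the products of at most $m$ elements of $V$. These are graded subspaces of $S$, and $Q_L^mQ_L^{m'}\subset Q_L^{m+m'}$.

\begin{definition}
	A finitely generated subfield $L\subset k$ is \textit{admissible of level $M$} if it contains $a_i$ and $t_i$ for $i\leq M$, and the elements $a_i,t_i$ with $i>M$ are algebraically independent over $L$.
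\end{definition}

If $L_0\subset k$ is finitely generated, then $L_0(a_i,t_i:i\leq M)$ is admissible of level $M$ for all large $M$. Indeed, its transcendence degree over $\Fp(a_i,t_i:i\leq M)$ is non-increasing in $M$, hence eventually constant.

Let $L$ be admissible of level $M$ and put $P_L:=L[f_i,t_i:i>M]$. By Lemma \ref{lem: forms}.(ii), the ring $Q_L=P_L[x,y]$ is a polynomial ring over $L$ in the variables $x$, $y$ and $f_i,t_i$ for $i>M$. We write $P_L^m$ for the set of polynomials in $P_L$ of total degree at most $m$ in the variables $f_i,t_i$. Then $Q_L^m$ is the set of polynomials in $x,y$ with coefficients in $P_L^m$.

The next lemma compares divisibility in $Q_L$ and in $S$. The first part will make our ring Noetherian. The second part, which is the reason for the exponents $i^2$ in (\ref{eq: forms}), will restrict its $p^{-e}$-linear maps.

\begin{lemma}\label{lem: divisibility}
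	Let $L$ be admissible of level $M$.
	\begin{enumerate}[(i)]
		\item If $h\in L[x,y]$ is a non-zero form which is coprime in $S$ to $f_i$ for all $i\geq M$, then $hS\cap Q_L=hQ_L$.
		\item Let $N>M$ and let $H\in Q_L$ be a form whose degree in the variable $t_{N+1}$ is less than $(N+1)^2$. If $H\in f_N^{\,j}S$ for some $j$, then $H\in f_N^{\,j}Q_L$.
	\end{enumerate}
\end{lemma}

\begin{proof}
	(i) We may assume that $h$ is irreducible in $L[x,y]$. Let $F=k(\bar x,\bar y)$ be the fraction field of the quotient of $S$ by an irreducible factor of $h$, and let $F_0:=L(\bar x,\bar y)$. As $F$ has transcendence degree one over $k$ and $h(\bar x,\bar y)=0$, the field $F_0$ has transcendence degree one over $L$. Therefore the kernel of $L[x,y]\to F_0$ is generated by $h$, and the elements $a_i,t_i$ with $i>M$ remain algebraically independent over $F_0$. Since $\bar f_i\neq 0$ for $i\geq M$, we have
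	$$F_0(\bar f_i,t_i:M<i\leq N)=F_0(a_i,t_i:M<i\leq N)$$
	for all $N$. So the elements $\bar f_i,t_i$ with $i>M$ are algebraically independent over $F_0$ too. An element of $hS\cap Q_L$ vanishes in $F$. Hence, as a polynomial in the $f_i,t_i$, all its coefficients are divisible by $h$.

	(ii) By induction it is enough to treat $j=1$. After removing the terms of $H$ that involve the variable $f_N$, we have to prove that $H=0$. Let $\eta$ be a root of $f_N(1,y)$ in an algebraic closure of $k$, and now put $\bar f_i:=f_i(1,\eta)$. Then
	$$\bar f_N=0,\qquad \bar f_{N+1}=t_{N+1}^{(N+1)^2},\qquad \bar f_i\neq 0\quad\text{for } i\neq N.$$
	For $N'>N$, consider the following $2(N'-M)-1$ elements: $\eta$, the $t_i$ with $M<i\leq N'$, and the $\bar f_i$ with $M<i\leq N'$ and $i\neq N,N+1$. The field that they generate over $L$ contains $\bar f_i$ for every $i\leq N'$. By (\ref{eq: forms}) it then contains $a_i$ for every $i\leq N'$ other than $N+1$, so its transcendence degree over $L$ is at least $2(N'-M)-1$. Thus these elements are algebraically independent over $L$.

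	We now evaluate $H$ at $(x,y)=(1,\eta)$. A factor $f_{N+1}^bt_{N+1}^c$ becomes $t_{N+1}^{\,b(N+1)^2+c}$, and this exponent determines $b$ and $c$ because $c<(N+1)^2$. The exponent of $x$ in a monomial of $H$ is determined by the other exponents because $H$ is a form. So distinct monomials of $H$ become distinct monomials in algebraically independent elements. The value of $H$ is zero, and therefore $H=0$.
\end{proof}

\subsection{The ring $R$}\label{subsection: ring}

We abbreviate $\sum_{i+j=n}x^iy^jQ_L^m$ by $(x,y)^nQ_L^m$.

\begin{definition}\label{def: R}
	The ring $R\subset A$ consists of the series that can be written as
	\begin{align*}
		r=\sum_{n\geq 0}h_n,\qquad h_n\in (x,y)^nQ_L^{C(n+1)},
	\end{align*}
	for some finitely generated subfield $L\subset k$ and some integer $C\geq 0$, both depending on $r$.
\end{definition}

It is immediate that $R$ is a subring of $A$ containing $S$. The $h_n$ need not be forms. However, only $h_0,\ldots,h_j$ contribute to the component $r_j$, so
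\begin{align}\label{eq: components}
	r_j\in Q_L^{C(j+1)}\qquad\text{for all } j\geq 0.
\end{align}

\begin{lemma}\label{lem: normal form}
	Let $r\in R$ with $\ord r\geq s$. There are a finitely generated field $L_0\subset k$ and an integer $C$ such that, for every admissible field $L\supset L_0$, we can write
	\begin{align*}
		r=\sum_{n\geq s}r^{(n)},\qquad r^{(n)}\in L[x,y]_n\cdot P_L^{C(n-s)}.
	\end{align*}
	Here the dot denotes the span of the products. In particular $r^{(s)}=r_s$.
\end{lemma}

\begin{proof}
	Write $r=\sum h_n$ as in Definition \ref{def: R}, with a field $L_1$ and a constant $C_1$. The polynomial $h_0+\cdots+h_s\in S$ has order at least $s$. Let $L_0$ be generated over $L_1$ by its coefficients. For $n>s$, the element $h_n$ is a sum of terms $cx^iy^j$ with $i+j\geq n$ and $c\in P_L^{C_1(n+1)}$. Since $n+1\leq (s+2)(n-s)$, we obtain the lemma with $C=C_1(s+2)$ by grouping all the terms according to the value of $i+j$.
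\end{proof}

\begin{theorem}\label{th: regular}
	$R$ is a Henselian regular local ring with maximal ideal $\m=(x,y)R$ and completion $A$.
\end{theorem}

\begin{proof}
	For $L$ admissible and $C\geq 0$, the product $\prod_{n\geq 0}L[x,y]_n\cdot P_L^{Cn}$ is the completion of a graded ring whose component of degree zero is the field $L$. Hence it is a Henselian local ring. Summation maps it onto a subring $R_{L,C}\subset R$, whose maximal ideal consists of the elements of positive order. By Lemma \ref{lem: normal form} with $s=0$, every finite subset of $R$ lies in some $R_{L,C}$. Thus $R$ is local and Henselian with residue field $k$. The same lemma shows that an element of order at least $s$ belongs to $(x,y)^sR$. So $\m=(x,y)R$ and $R/\m^s=A/(x,y)^sA$ for all $s$. The theorem will follow once we know that $R$ is Noetherian.

	Let $I\subset R$ be a non-zero ideal. The initial forms of its elements span a homogeneous ideal of $S$. Let $h$ be the greatest common divisor of these forms. As there are only two variables, this homogeneous ideal agrees with $hS$ in all degrees $n\geq s$, for some $s\geq\deg h$. Let $\mu_1,\ldots,\mu_m$ be the monomials in $x,y$ of degree $s-\deg h$, and choose $w_l\in I$ with initial form $h\mu_l$. We claim that $w_1,\ldots,w_m$ generate $I\cap\m^s$. This suffices, because $I/(I\cap\m^s)$ has finite dimension over $k$.

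	Let $r\in I\cap\m^s$. We expand $r,w_1,\ldots,w_m$ as in Lemma \ref{lem: normal form}, with the same $C$ and the same admissible field $L$. By Lemma \ref{lem: forms}.(i), we can take $L$ and its level $M$ so large that $h\in L[x,y]$ and $h$ is coprime to $f_i$ for all $i\geq M$. Choose a graded $L$-subspace $W$ with $L[x,y]=hL[x,y]\oplus W$, so that $Q_L=hQ_L\oplus W\cdot P_L$. For $n\geq s$ we define recursively
	$$z_l^{(n-s)}\in L[x,y]_{n-s}\cdot P_L^{C(n-s)},\qquad \rho^{(n)}\in W_n\cdot P_L^{C(n-s)}$$
	in such a way that
	\begin{align*}
		r^{(n)}-\sum_{l}\sum_{j<n-s}z_l^{(j)}w_l^{(n-j)}=\sum_l z_l^{(n-s)}h\mu_l+\rho^{(n)}.
	\end{align*}
	This is possible since the left-hand side lies in $L[x,y]_n\cdot P_L^{C(n-s)}$. The series $z_l:=\sum_jz_l^{(j)}$ belong to $R$, and
	$$\rho:=\sum_{n\geq s}\rho^{(n)}=r-\sum_lz_lw_l\in I.$$
	Every homogeneous component of $\rho$ lies in $W\cdot P_L$. If $\rho\neq 0$, its initial form also lies in $hS$, hence in $hQ_L$ by Lemma \ref{lem: divisibility}.(i). This is impossible, so $\rho=0$ and the claim is proved.
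\end{proof}

\subsection{A non-zero $p^{-1}$-linear map}\label{subsection: phi}

In this subsection $e=1$. Every $h\in E$ is uniquely a finite sum $\sum_\mu h_\mu^p\,\mu$, where $\mu$ runs over the $p$-monomials in $\B$. We define $p^{-1}$-linear maps $\tau,\varphi\colon E\to E$ by
\begin{align*}
	\tau(h):=h_{(xy)^{p-1}},\qquad \varphi(h):=\tau(f_0^{p-1}h).
\end{align*}

\begin{proposition}\label{prop: phi}
	We have $\varphi(S)\subset S$, and the continuous extension of $\varphi$ to $A$ restricts to a non-zero $p^{-1}$-linear map $R\to R$. If $d=2$, then $\varphi(1)=1$.
\end{proposition}

\begin{proof}
	For $h\in E_N$ we have $\varphi(h)=\Tr_{\bu_N}((f_0f_1\cdots f_N\,t_1\cdots t_N)^{p-1}h)$. By Lemmas \ref{lem: change of basis} and \ref{lem: forms}.(ii), this can be rewritten as
	\begin{align}\label{eq: phi}
		\varphi(h)=\Tr_{\bv_N}\big((f_N\,t_1\cdots t_N)^{p-1}h\big).
	\end{align}
	Hence $\varphi$ preserves the polynomial ring $S_N:=\Fp[\bv_N]$. Moreover, if $c\in E$, $h\in E_N$ and $\mu$ is a $p$-monomial in $\B\setminus\bu_N$, then
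	\begin{align}\label{eq: phi on monomials}
		\varphi(c^p\mu h)=c\,\varphi(h)\quad\text{if }\mu=1,\qquad \varphi(c^p\mu h)=0\quad\text{if }\mu\neq 1.
	\end{align}

	Let $L\subset k$ be finitely generated. As $[L:L^p]$ is finite, there are an integer $N$ and a finitely generated field $L'\subset k$ such that every element of $L$ is a sum of terms $c^p\lambda h$, with $c\in L'$, $h\in S_N$ and $\lambda$ a $p$-monomial in $\Lambda$. We may assume that $S_N\subset L'[x,y]$. Every element of $Q_L^m$ is then a sum of terms $(c\nu)^p\mu h$, where $c\in L'$, $h\in S_N$, $\nu$ is a product of at most $m$ elements of $V$, and $\mu$ is a $p$-monomial in $\B\setminus\bu_N$. By (\ref{eq: phi on monomials}), $\varphi(Q_L^m)\subset Q_{L'}^m$ for all $m$. In particular $\varphi(S)\subset S$.

	It follows that $\varphi$ maps $(x,y)^nQ_L^{m}$ into $(x,y)^{n'}Q_{L'}^{m}$, where $n'=\max(0,\lceil n/p\rceil-2)$. Since $n+1\leq 3p(n'+1)$, we get $\varphi(R)\subset R$. The map is non-zero because $\varphi(f_0(xy)^{p-1})=f_0$. Finally, if $d=2$, then (\ref{eq: phi}) with $N=0$ shows that $\varphi(1)$ is the coefficient of $(xy)^{p-1}$ in $y^{p-1}(x+y)^{p-1}$, which is $1$.
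\end{proof}

\subsection{Excellence}\label{subsection: excellence}

We recall the criteria to be used. A regular local ring is excellent if its formal fibers are geometrically regular \cite[IV, 7.8.3]{EGA}. A Noetherian algebra over a field $\kappa$ is geometrically regular if its base change to every finite subextension of $\kappa^{1/p}$ is regular \cite[$0_{\mathrm{IV}}$, 22.5.8]{EGA}. Lastly, if $T$ is a regular ring, $r_1,\ldots,r_m\in T$, and there are derivations $D_1,\ldots,D_m$ of $T$ with $\det(D_ir_j)$ a unit, then
\begin{align}\label{eq: jacobian criterion}
	T[Z_1,\ldots,Z_m]/\langle Z_1^p-r_1,\ldots,Z_m^p-r_m\rangle
\end{align}
is regular, by the Jacobian criterion \cite[Theorem 30.4]{Mat86}.

Let $K$ be the fraction field of $R$ and $A_K:=A\otimes_RK$. For $b\in\Gamma:=V\cup\Lambda$, let $\partial_b$ be the derivation of $E$ which sends $b$ to $1$ and the other elements of $\B$ to $0$.

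\begin{lemma}\label{lem: derivations}
	The derivations $\partial_b$, $b\in\Gamma$, extend to derivations of $A_K$ that preserve $K$. If $r_1,\ldots,r_m\in K$ are $p$-independent over $K^p(x,y)$, then $\det(\partial_{b_i}r_j)\neq 0$ for some $b_1,\ldots,b_m\in\Gamma$.
\end{lemma}

\begin{proof}
	Put $D_b:=f_{i-1}f_i\,\partial_b$ if $b\in\{f_i,t_i\}$, and $D_b:=\partial_b$ if $b\in\Lambda$. By (\ref{eq: forms}), the only non-zero values of these derivations on the chosen $p$-basis of $k$ are among
	\begin{gather*}
		D_{f_i}(a_i)=f_i,\qquad D_{f_i}(a_{i+1})=-a_{i+1}f_{i-1},\\
		D_{t_i}(t_i)=f_{i-1}f_i,\qquad D_{t_i}(a_i)=-i^2t_i^{\,i^2-1}x^df_i,\qquad D_b(b)=1\quad(b\in\Lambda).
	\end{gather*}
	So each $D_b$ is a homogeneous derivation of $S$ which kills $x$ and $y$, and it extends continuously to $A$. If $L\subset k$ is finitely generated, then $D_b(L)$ and $D_b(V)$ span a finite-dimensional $L$-subspace of $S$. Hence there is a finitely generated field $L'$ with $D_b(Q_L^n)\subset Q_{L'}^n$ for all $n$, and so $D_b(R)\subset R$. This proves the first assertion. The derivations $[\partial_b,\partial_{b'}]$ and $\partial_b^p$ vanish on $S$ and map $A$ into $g^{-1}A$ for some non-zero form $g$, so they are zero by continuity.

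	We claim that the common kernel of the $\partial_b$ on $K$ is $K^p(x,y)$. After multiplying by a $p$-th power, it is enough to consider an element $r\in R$ of this kernel. Each component $r_n$ is killed by all the $\partial_b$, so it lies in $E^p(x,y)$. Since $f_0\tau(h)=\varphi(f_0h)$, the identity
	\begin{align*}
		f_0^p\,r=\sum_{0\leq i,j<p}\varphi(f_0\,x^{p-1-i}y^{p-1-j}\,r)^p\,x^iy^j
	\end{align*}
	holds with $r_n$ in place of $r$. By continuity it holds for $r$, and the claim follows from Proposition \ref{prop: phi}.

	For a finite set $\Gamma'\subset\Gamma$, let $K_{\Gamma'}\subset K$ be the common kernel of the $\partial_b$ with $b\in\Gamma'$. Consider the $K_{\Gamma'}$-linear relations among the $p$-monomials in $r_1,\ldots,r_m$. They span a subspace of $K^{p^m}$ (the space of $p^m$-tuples) which decreases with $\Gamma'$, and hence is the same for all large $\Gamma'$. The reduced echelon basis of this subspace has its entries in every $K_{\Gamma'}$, hence in $K^p(x,y)$, so the subspace is zero. Thus $r_1,\ldots,r_m$ are $p$-independent over some $K_{\Gamma'}$. By Jacobson's Galois correspondence \cite[Ch. IV, \S 8]{Jac64}, the $\partial_b$ with $b\in\Gamma'$ span $\on{Der}_{K_{\Gamma'}}(K)$ over $K$. So the matrix $(\partial_br_j)$ has rank $m$.
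\end{proof}

\begin{theorem}\label{th: excellent}
	The ring $R$ is excellent.
\end{theorem}

\begin{proof}
	The formal fiber over $\m$ is $k$. We consider next the generic fiber $A_K$, which is a regular ring. Every finite subextension of $K^{1/p}$ is contained in a field
	$$K'=K(x^{1/p},y^{1/p},r_1^{1/p},\ldots,r_m^{1/p}),$$
	with $r_1,\ldots,r_m$ $p$-independent over $K^p(x,y)$. Since regularity descends along faithfully flat maps, it is enough to show that $A_K\otimes_KK'$ is regular. The elements $x,y$ are $p$-independent in $K$, as they are so in the fraction field of $A$. Hence $A_K\otimes_KK'$ has the form (\ref{eq: jacobian criterion}) for the elements $x,y,r_1,\ldots,r_m$. We use the usual $k$-linear partial derivatives $\partial/\partial x$ and $\partial/\partial y$ of $A$, together with the derivations $\partial_{b_1},\ldots,\partial_{b_m}$ of Lemma \ref{lem: derivations}. The latter kill $x$ and $y$, so the Jacobian determinant equals $\det(\partial_{b_i}r_j)$. This is a non-zero element of $K$, hence a unit of $A_K$.

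	It remains to treat a prime $gR$ of height one. Let $T:=R/gR$ and let $\kappa$ be its fraction field. Dividing $\varphi$ by a power of $g$, we obtain a $p^{-1}$-linear map $\varphi'\colon R\to R$ whose image is not contained in $gR$. As $\varphi'(g^pR)\subset gR$, there is a largest $j$ with $\varphi'(g^jR)\not\subset gR$. Then $\varphi'(g^j\,\cdot)$ induces a non-zero $p^{-1}$-linear map $\theta\colon T\to T$.

	The fiber $\widehat T\otimes_T\kappa$ has dimension zero, so we must show that $\widehat T\otimes_T\kappa'$ is reduced for every finite subextension $\kappa'$ of $\kappa^{1/p}$. Take a basis $c_1^{1/p},\ldots,c_m^{1/p}$ of $\kappa'$ over $\kappa$ with $c_i\in T$, and let $z=\sum z_i\otimes c_i^{1/p}$ satisfy $z^p=0$. After clearing denominators, we may assume that $z_i\in\widehat T$. Then $\sum z_i^pc_i=0$ in $\widehat T$, and therefore
	$$\sum_i z_i\,\theta(cc_i)=0\qquad\text{for all } c\in T.$$
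	The vectors $(\theta(cc_1),\ldots,\theta(cc_m))$ span $\kappa^m$. Otherwise $\theta$ would vanish on the ideal generated by a non-zero element $\sum \gamma_i^pc_i$ with $\gamma_i\in T$, and this would force $\theta=0$. Hence $z=0$, as required.
\end{proof}

\begin{remark}
	The last step is an instance of the link between $F$-solidity and the Japanese property, which is used in \cite{DM20} to show that $F$-solid Dedekind domains are excellent.
\end{remark}

\section{The $p^{-e}$-linear maps of $R$}\label{section: bound}

We keep the notation of Section \ref{section: ring}. Formula (\ref{eq: phi}) shows that $\varphi$ sends a form of degree $n$ either to zero or to a form of degree $(n+(d-2)(p-1))/p$. We first prove that no $p^{-e}$-linear map of $R$ can lower degrees more than the iterates of $\varphi$ do, and then we draw the consequences.

\subsection{A lower bound for the order}

\begin{theorem}\label{th: bound}
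	Let $\psi\colon R\to R$ be a $p^{-e}$-linear map. Then for every $r\in R$ we have
	$$q\ord\psi(r)\geq\ord r+(d-2)(q-1).$$
\end{theorem}

The proof relies on the following uniform boundedness lemma.

\begin{lemma}\label{lem: baire}
	Let $\psi\colon R\to R$ be a $p^{-e}$-linear map. There are an admissible field $L$ and integers $C$, $n_0$ such that
	$$x^n\psi(h)_j\in Q_L^{C(n+j+1)}\qquad\text{for all } n\geq n_0,\quad h\in Q_{\Fp}^n,\quad j\geq 0.$$
\end{lemma}

\begin{proof}
	Let $X:=\prod_{n\geq 0}Q_{\Fp}^n$, with the product of the discrete topologies. This is a completely metrizable group. For $\mathbf h=(h_n)\in X$, the series $\sum x^{qn}h_n$ belongs to $R$. Hence so does
	$$\Psi(\mathbf h):=\psi\Big(\sum_{n\geq 0}x^{qn}h_n\Big)=\sum_{n\geq 0}x^n\psi(h_n).$$
	For $L$ admissible and $C\geq 0$, we set
	$$X_{L,C}:=\{\mathbf h\in X:\Psi(\mathbf h)_j\in Q_L^{C(j+1)}\text{ for all } j\geq 0\}.$$
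	This is a closed subgroup, since $\Psi$ is additive and $\Psi(\mathbf h)_j$ depends only on $h_0,\ldots,h_j$. By (\ref{eq: components}), these subgroups cover $X$.

	We claim that only countably many of them are distinct. The ring $Q_{\Fp}$ is countable, so there is a countable field $k_0\subset k$ containing all the $a_i$ and $t_i$ such that $\psi(Q_{\Fp})\subset k_0[[x,y]]$. Then $X_{L,C}$ depends only on $C$ and on the sets $Q_L^m\cap k_0[x,y]$, $m\geq 0$. Write $L=\Fp(w_1,\ldots,w_s)$. If $L'=\Fp(w_1',\ldots,w_s')$ and the two tuples satisfy the same polynomial relations over $k_0$, then the resulting $k_0$-isomorphism $k_0L\to k_0L'$ carries $Q_L^m$ onto $Q_{L'}^m$, and so $X_{L,C}=X_{L',C}$. A polynomial ring in finitely many variables over $k_0$ has countably many ideals, which proves the claim.

	By Baire's theorem some $X_{L,C}$ has non-empty interior, and being a subgroup it is open. Thus there is an $n_0$ such that $X_{L,C}$ contains every $\mathbf h$ with $h_n=0$ for $n<n_0$. The lemma follows by considering the sequences with a single non-zero entry.
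\end{proof}

\medskip

\noindent{\em Proof of Theorem \ref{th: bound}:}
	We may assume that $\psi\neq 0$. Then $\psi(S)\neq 0$, because $S$ is dense in $R$. Let $\delta$ be the minimum of $q\ord\psi(h)-\deg h$ over all non-zero forms $h$. It exists, since taking out $q$-th powers from each monomial shows that this quantity is at least $-2(q-1)$. By continuity, $q\ord\psi(r)\geq\ord r+\delta$ for all $r\in R$. So we have to prove that $\delta\geq (d-2)(q-1)$.

	For a form $h$ of degree $n$, let $\psi_0(h)$ be the component of $\psi(h)$ of degree $(n+\delta)/q$, understood to be zero if this is not a non-negative integer. This defines a non-zero $p^{-e}$-linear map $\psi_0\colon S\to S$, which we extend to $E$. After replacing $\psi$ by $\psi(c\,\cdot)$ for a suitable non-zero $c\in k$, which does not change $\delta$, we may assume that $\psi_0$ is non-zero on $\Fp[x,y]$. For $N\geq 0$ we set
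	$$G_N:=G_{\bu_N}(\psi_0|_{E_N}),\qquad g_N:=G_{\bv_N}(\psi_0|_{E_N}).$$
	By their definition, both are forms, and $g_N$ has degree $\delta+2(q-1)$. In addition $g_N\neq 0$, because $\psi_0|_{E_N}\neq 0$ and the monomials $\bv_N^\alpha$ are linearly independent over $E^q$. By Lemmas \ref{lem: change of basis} and \ref{lem: forms}.(ii),
	\begin{align}\label{eq: G and g}
		G_N=(f_0\cdots f_{N-1})^{q-1}g_N.
	\end{align}
	We claim that $f_N^{q-1}$ divides $g_N$ for all large $N$. This gives $\delta+2(q-1)\geq d(q-1)$, which is the desired inequality.

	Let $L$, $C$ and $n_0$ be as in Lemma \ref{lem: baire}, and let $M$ be the level of $L$. Take $N>\max(M,n_0)$, and write $\bu:=\bu_{N+1}$ and $n:=2q(N+1)$. Consider the form
	\begin{align}\label{eq: H}
		H:=x^{qn}G_{N+1}=\sum_\alpha\big(x^n\psi_0(\bu^\alpha)\big)^q\,\bu^{\alpha^*}.
	\end{align}
	Each monomial $\bu^\alpha$ belongs to $Q_{\Fp}^n$ and is a form of degree at most $(q-1)(2+d(N+1))$. By Lemma \ref{lem: baire}, there is a constant $C'$, independent of $N$ and $\alpha$, such that $x^n\psi_0(\bu^\alpha)\in Q_L^{C'N}$. Therefore $H\in Q_L^{qC'N+n}$. For large $N$, it follows that the degree of $H$ in the variable $t_{N+1}$ is less than $(N+1)^2$. On the other hand, $H\in f_N^{q-1}S$ by (\ref{eq: G and g}) applied to $N+1$. Lemma \ref{lem: divisibility}.(ii) now shows that every monomial of $H$, as an element of the polynomial ring $Q_L$, is divisible by $f_N^{q-1}$.

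	Let $H'$ be the sum of the terms of $H$ in which the exponents of $f_{N+1}$ and $t_{N+1}$ are both congruent to $-1$ modulo $q$. Then $f_N^{q-1}$ divides $H'$. The first factor of each summand in (\ref{eq: H}) is a $q$-th power in $Q_L$. So $H'$ is the sum of those summands for which $\bu^\alpha$ involves neither $f_{N+1}$ nor $t_{N+1}$, that is,
	$$H'=x^{qn}(f_{N+1}t_{N+1})^{q-1}G_N=x^{qn}(f_0\cdots f_{N-1}\,f_{N+1}\,t_{N+1})^{q-1}g_N.$$
	By Lemma \ref{lem: forms}.(i), the factor in front of $g_N$ is coprime to $f_N$ in $S$. Hence $f_N^{q-1}$ divides $g_N$, as claimed.
\qed

\medskip

\begin{remark}
	The idea of restricting $p^{-1}$-linear maps by showing that they are automatically bounded comes from \cite{DM23}. There, over a suitable non-Archimedean field, boundedness rules out every non-zero map. Here it leaves $\varphi$ in place, and the restriction comes from the conflict between the linear bound of Lemma \ref{lem: baire} and the quadratic exponents in (\ref{eq: forms}).
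\end{remark}

\subsection{Frobenius splitting and split $F$-regularity}

\begin{corollary}\label{cor: examples}
	The ring $R$ is an excellent Henselian regular local ring with completion $k[[x,y]]$, and it has the following properties.
	\begin{enumerate}[(i)]
		\item If $d=2$, then $R$ is Frobenius split, and every $p^{-e}$-linear map $R\to R$ sends $\m$ into $\m$. In particular, $R$ is not split $F$-regular.
		\item If $d\geq 3$, then $R$ is $F$-solid, and every $p^{-e}$-linear map $R\to R$ has its image in $\m$. In particular, $R$ is not Frobenius split.
	\end{enumerate}
\end{corollary}

\begin{proof}
	Combine Theorems \ref{th: regular}, \ref{th: excellent} and \ref{th: bound} with Proposition \ref{prop: phi}.
\end{proof}

The failure of split $F$-regularity is also visible on derivations.

\begin{corollary}
	If $d=2$, then $\m$ is stable under every $R^q$-linear endomorphism of $R$, for every $q$. In particular, it is stable under every derivation of $R$.
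\end{corollary}

\begin{proof}
	If $D$ is $R^q$-linear and $D(r)$ is a unit, then the $p^{-e}$-linear map $z\mapsto\varphi^e(D(z)/D(r))$ sends $r$ to $1$. So $r\notin\m$ by Corollary \ref{cor: examples}.(i).
\end{proof}

We close with the statement for an arbitrary dimension and an arbitrary residue field.

\begin{theorem}\label{th: main}
	Let $k$ be any field of characteristic $p$ and let $n\geq 0$. The following conditions are equivalent, where (ii)--(iv) refer to regular local rings of characteristic $p$ and dimension $n$ with residue field $k$.
	\begin{enumerate}[(i)]
		\item $n\leq 1$ or $[k:k^p]<\infty$.
		\item Every such ring which is $F$-solid is split $F$-regular.
		\item Every such ring which is excellent, Henselian and Frobenius split is split $F$-regular.
		\item Every such ring which is excellent, Henselian and $F$-solid is Frobenius split.
	\end{enumerate}
\end{theorem}

\begin{proof}
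	The implication (i)$\Rightarrow$(ii) is Theorem \ref{th: positive}, and (ii)$\Rightarrow$(iii) is clear. For (ii)$\Rightarrow$(iv), note that if $\psi$ is $p^{-e}$-linear and $\psi(1)=1$, then $r\mapsto\psi(r^{q/p})$ is a Frobenius splitting.

	Assume that (i) fails, and let $R$ be the ring of Definition \ref{def: R}. Let $R'$ be the Henselization of $R[Z_1,\ldots,Z_{n-2}]$ at the maximal ideal generated by $\m$ and the $Z_i$. It is a regular local ring of dimension $n$ with residue field $k$, and it is excellent by Theorem \ref{th: excellent} and \cite[IV, 18.7.6]{EGA}. We extend $\varphi$ to the polynomial ring by sending $rZ^\beta$ to $\varphi(r)Z^{\beta/p}$ if $p$ divides every entry of $\beta$, and to $0$ otherwise. It extends further to $R'$, because the Frobenius commutes with localization and with \'etale base change. So $R'$ is $F$-solid, and it is Frobenius split if $d=2$.

	Since $R$ is Henselian, setting $Z_i=0$ defines an $R$-algebra homomorphism $\pi\colon R'\to R$. If $\psi\colon R'\to R'$ is $p^{-e}$-linear and $\psi(c)=1$ for some $c\in R$, then $\pi\circ\psi|_R$ is a $p^{-e}$-linear map of $R$ which sends $c$ to $1$. By Corollary \ref{cor: examples}, this is impossible for $d=2$ and $c=x$, and also for $d=3$ and $c=1$. Thus (iii) and (iv) both fail.
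\end{proof}

\end{document}
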